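\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Binary Space Partitions of Nearly Optimal Size for Fat Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary space partitions (BSPs) of $n$ disjoint axis-parallel rectangles in three dimensions under the assumption that the rectangles are fat. We show that the smallest BSP has size $n\log^{2-o(1)}n$ in the worst case.

Our construction uses axis-parallel cuts and produces $O(n\log^2 n)$ fragments. The best previous bound was $O(n\log^8 n)$. We also describe $n$ disjoint axis-parallel squares for which every BSP has size $\Omega(n(\log n/\log\log n)^2)$, even if the cuts can have arbitrary orientations. The best previous lower bound was $\Omega(n\log n)$, for axis-parallel cuts.
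\end{abstract}

\section{Introduction}
\label{sec:intro}

A binary space partition separates a set of objects by cutting space recursively with planes. It was introduced for hidden surface removal~\cite{FKN80} and is a standard tool in graphics and computational geometry. Formally, a BSP for a set of rectangles in $\mathbb{R}^3$ is a binary tree in which every node has an open convex \emph{cell}. The cell of the root contains all rectangles, and the cell of a leaf meets none. Every internal node has a plane, its \emph{cut}, that divides its cell into the cells of its children. A nonempty intersection of a rectangle with a cell is a \emph{fragment}. A cut \emph{crosses} a fragment of its cell if the fragment has points strictly on both sides; a fragment that lies in the cut is \emph{stored} at the node. The \emph{size} of the BSP is the number of stored fragments, which equals the number of rectangles plus the number of crossings.\footnote{If we omit the cuts that neither store a fragment nor have fragments on both sides, the number of nodes is at most proportional to the size.} The rectangles in this paper are two-dimensional and axis-parallel, and their relative interiors are pairwise disjoint. They are \emph{fat} if their aspect ratios are at most a constant $\alpha$.

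Paterson and Yao~\cite{PY92} proved that $n$ rectangles always have a BSP of size $O(n^{3/2})$ and that this bound is tight. The worst case is a grid of long thin rods, and it is natural to ask what the right bound is for fat rectangles. Agarwal, Grove, Murali, and Vitter~\cite{AGMV00} took up this question in 1996 and obtained the bound $n2^{O(\sqrt{\log n})}$. T\'oth~\cite{Toth08} reduced it to $O(n\log^8 n)$. He also showed that $\Omega(n\log n)$ fragments are sometimes necessary if all cuts are axis-parallel. To our knowledge neither bound has been improved since, so the exponent of the logarithm was only known to lie between $1$ and $8$. We show that the exponent is $2$, both for axis-parallel and for arbitrary cuts. A factor of $(\log\log n)^2$ remains between our two bounds; see Table~\ref{tab:results}.

\begin{table}[tbh]
\centering
\begin{tabular}{|l|c|c|c|} \hline
Reference & Size & Rectangles & Cuts\\ \hline
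\cite{PY92} & $\Theta(n^{3/2})$ & General & Axis-parallel\\
\cite{AGMV00} & $n2^{O(\sqrt{\log n})}$ & Fat & Axis-parallel\\
\cite{Toth08} & $O(n\log^8 n)$ & Fat & Axis-parallel\\
{\bf New} & $O(n\log^2 n)$ & Fat & Axis-parallel\\ \hline
\cite{Toth08} & $\Omega(n\log n)$ & Fat & Axis-parallel\\
{\bf New} & $\Omega(n(\log n/\log\log n)^2)$ & Squares & Arbitrary\\ \hline
\end{tabular}
\caption{Worst-case size of the smallest BSP for $n$ axis-parallel rectangles in three dimensions.}
\label{tab:results}
\end{table}

Both results start from an idea that Chan, Nekrich, and Smid~\cite{CNS19} used for range reporting and stabbing: within a piece of a uniform grid that is smaller than itself, a fat box behaves like a box with fewer sides. They also observed the converse, that boxes with fewer sides can be simulated by cubes if one axis is stretched. In our setting, a square is unbounded on one side as far as the edges of smaller squares are concerned. In Section~\ref{sec:fragments} we use uniform grids to classify the fragments in a cell, and in Section~\ref{sec:split} we describe how a cell is split. The size is analyzed in Section~\ref{sec:size}. The main point is that larger squares force an edge to be cut only $O(1)$ times for each pair of grid scales in the two perpendicular directions. In Section~\ref{sec:lower} we use stretching to build squares whose edges must be cut for $\Omega((\log n/\log\log n)^2)$ such pairs on average.

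\myparagraph{Related Work.}
For disjoint triangles in three dimensions the worst-case size is $\Theta(n^2)$~\cite{PY90}. Disjoint fat objects of full dimension have a BSP of linear size~\cite{Berg00}. That result does not apply to rectangles, because many large rectangles can pass through a small region. Results for higher dimensions and for space-filling boxes appear in~\cite{DMS04,HST05}, and T\'oth~\cite{Toth05} surveys the area.

We reuse several tools from this literature. Free cuts, and the cut through the tip of a longest anchored segment, are due to Paterson and Yao~\cite{PY90,PY92}. Our division of fragments into short, long, and free ones, and of long ones into shelves and bridges, is adapted from~\cite{AGMV00,Toth08}. Counting the places where three perpendicular rods pass each other is the method of the $\Omega(n^{3/2})$ bound in~\cite{PY92}. The only result that we use without proof is the planar bound of~\cite{PY92}: any $k$ disjoint axis-parallel segments in the plane have a BSP with axis-parallel cuts and $O(k)$ fragments.

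\section{Fragments and Grid Hulls}
\label{sec:fragments}

In this section we introduce the types of fragments that our construction distinguishes. For a rectangle $R$ and an axis $d\in\{x,y,z\}$, let $I_d(R)$ be the projection of $R$ onto $d$. We say that $R$ \emph{extends along} $d$ if $I_d(R)$ is not a single point. We assume that the input has two properties.
\begin{enumerate}
\item[(P1)] The $n$ rectangles are closed and pairwise disjoint, and their coordinates are in $\{1,\ldots,2n\}$.
\item[(P2)] The rectangles are linearly ordered from smaller to larger. If $P$ is larger than $E$ and both extend along $d$, then $I_d(P)\not\subseteq I_d(E)$.
\end{enumerate}
These properties are obtained by covering each rectangle with $\lceil\alpha\rceil$ squares and passing to rank space; see Appendix~\ref{sec:rank}. Fatness is used only through (P2).

\myparagraph{Types of Fragments.}
All our cells are open boxes $\Delta=X\times Y\times Z$ with integer corners. The intervals $X,Y,Z$ are the \emph{sides} of $\Delta$, and its six facets are its \emph{walls}. A fragment $R\cap\Delta$ is \emph{short} if it contains a vertex of $R$, \emph{free} if no edge of $R$ meets $\Delta$, and \emph{long} otherwise.

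A free fragment is a full cross-section of $\Delta$. The cut along it, called a \emph{free cut}, therefore crosses nothing. A wall is \emph{solid} if it is contained in a rectangle. By disjointness, a rectangle that meets a cell cannot reach a solid wall of that cell. A free cut creates a solid wall on each side and leaves the remaining fragments and their types unchanged.

If two perpendicular edges of $R$ meet $\Delta$, then their common vertex lies in $\Delta$. Hence the edges that meet a long fragment are parallel to one axis $d$ and run from wall to wall. We call such a fragment \emph{$d$-long}. The second axis along which $R$ extends is its \emph{width axis}. A long fragment is a \emph{bridge} if the projection of $R$ onto the width axis lies in the closure of the corresponding side of $\Delta$. Otherwise it is a \emph{shelf}. The rectangle of a shelf continues strictly beyond exactly one of the two walls perpendicular to its width axis. We say that the shelf \emph{hangs} from that wall, and we call its edge in $\Delta$ its \emph{tip}.

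In a smaller cell that it still meets, a $d$-long fragment is $d$-long or free. Likewise, a shelf is free or is a shelf that hangs on the same side.

\begin{lemma}
\label{lem:proj}
A $y$-long and a $z$-long fragment of the same cell have disjoint projections onto the $x$-axis.
\end{lemma}
\begin{proof}
If the first contains $(x_0,y_1,z_1)$ and the second contains $(x_0,y_2,z_2)$, then both contain $(x_0,y_2,z_1)$.
\end{proof}

\myparagraph{Grid Hulls.}
Let $X$ be a side of a cell, and let $\lambda$ be the least power of two with $\lambda\ge|X|$. The \emph{hull} $X^*$ is the smallest closed interval that contains $X$ and whose endpoints are multiples of $\lambda$. Its length is $\lambda$ or $2\lambda$. Thus $|X^*|<4|X|$, and every point belongs to $O(\log n)$ possible hulls.

An $x$-long fragment $R\cap\Delta$ is \emph{$x$-far} if $X^*$ lies in the interior of $I_x(R)$. We define $y$-far and $z$-far fragments in the same way. A long fragment that is not far is \emph{near}.

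\section{Partitioning Fat Rectangles in 3-D}
\label{sec:split}

We build the BSP in \emph{generations}. Generation $0$ consists of the cell $(0,2n+1)^3$. Every cell in a generation will contain at least one fragment and no free fragments.

Suppose that such a cell has a side of length $1$. Then all its fragments span that side, and we finish the cell by applying the planar bound of~\cite{PY92} to their projections along that side. Every other cell in a generation is called a \emph{main cell}. A main cell is split by the procedure below, and the resulting cells that contain fragments go into the next generation.

\myparagraph{Choosing an Axis.}
Let $\Delta=X\times Y\times Z$ be a main cell. Let $o=(o_x,o_y,o_z)$ be its center, with coordinates rounded down to integers. We choose an axis $d$ as follows.
\begin{itemize}
\item If there is an axis $d$ such that $\Delta$ has no $d$-far fragment, we choose it.
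\item Otherwise we take the largest rectangle that has a far fragment in $\Delta$, call it the \emph{leader} of $\Delta$, and choose its width axis.
\end{itemize}
Rename the axes so that $d=x$. The $y$-far and $z$-far fragments of $\Delta$ are \emph{heavy}. The short, near, and $x$-far fragments are \emph{light}. These designations stay fixed while $\Delta$ is being split.

For every heavy fragment with width axis $x$, take the interior of its projection onto the $x$-axis. The connected components of the union of these open intervals are the \emph{blocks} of $\Delta$. The \emph{slab} of a block $K$ is $K\times Y\times Z$.

\begin{lemma}
\label{lem:block}
The heavy fragments that meet the slab of a block are all $y$-far or all $z$-far.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:proj}, the intervals of $y$-far fragments are disjoint from those of $z$-far fragments. A block is connected, so it is a union of intervals of only one kind. Every heavy fragment that meets the slab shares an $x$-coordinate with one of these intervals, and hence is of the same kind.
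\end{proof}

\myparagraph{Splitting a Cell.}
After Step~1, and after every later cut, we make all possible free cuts in the new cells. The \emph{current cell} is the one that contains $o$. The procedure stops when no cell contains $o$, that is, when $o$ lies on a cut.

\begin{enumerate}
\item Take the block that starts at the left end of $X$, the block that ends at the right end of $X$, and the block that contains $o_x$, whichever of them exist. Cut $\Delta$ perpendicularly to the $x$-axis at those endpoints of these blocks that lie in $X$. If no block contains $o_x$, cut at $o_x$ as well.
\end{enumerate}

If the procedure has not stopped, the current cell lies in the slab of a block. By Lemma~\ref{lem:block} and symmetry, we may assume that all heavy fragments that meet it are $y$-far. The four walls of the current cell that are parallel to the $y$-axis are its \emph{lateral} walls. From now on, a \emph{heavy shelf} is the part in the current cell of a fragment that was a heavy shelf in $\Delta$. A lateral wall is \emph{bare} if no heavy shelf hangs from it. In particular, a solid lateral wall is bare.

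Let $W'$ be a lateral wall that is not bare. Among the heavy shelves that hang from $W'$, the \emph{longest} is one whose tip is farthest from $W'$. The \emph{tip cut of $W'$} is the plane through this tip that is parallel to $W'$.

\begin{enumerate}
\item[2.] If some lateral wall is bare, skip this step. Otherwise consider the \emph{parent cut}, i.e., the cut at the parent of the current cell in the BSP. Let $W$ be the wall that lies on the parent cut if this wall is lateral, and any lateral wall if it is not. Make the tip cut of the wall $W'$ opposite to $W$.
\item[3.] Let $W$ be a bare wall, and repeat the following round. If the plane through $o$ parallel to $W$ crosses no heavy shelf, cut along it. Otherwise make the tip cut of the wall $W'$ opposite to $W$, and let $W$ be a solid lateral wall of the new current cell.
\end{enumerate}
The root cell has no long fragments, so the parent cut in Step~2 always exists.

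\begin{lemma}
\label{lem:split}
The procedure is well defined and terminates. It has the following properties.
\begin{enumerate}
\item[(a)] Heavy fragments are crossed only in Steps~2 and~3, by planes perpendicular to their width axes. Heavy shelves are crossed only in Step~2, and only if they hang from $W$.
\item[(b)] Every rectangle is crossed at most $10$ times.
\item[(c)] Every resulting cell has at most $2/3$ of the volume of $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
A tip cut of $W'$ divides the current cell into two parts. In the part adjacent to $W'$ the longest shelf is free, so after the free cuts every cell in this part has a solid lateral wall. The other part meets none of the heavy shelves that hung from $W'$, so every cell in it has a bare wall on that side. Hence a bare wall exists at the start of Step~3.

Consider a round of Step~3. A plane parallel to $W$ can cross only those heavy shelves that hang from $W$ or $W'$, because the others are parallel to it. Since $W$ is bare, a tip cut is made only if a heavy shelf hanging from $W'$ reaches strictly past $o$. Then $o$ lies in the part adjacent to $W'$, and the new current cell, if there is one, has a solid lateral wall. Every such round removes a heavy shelf from the current cell, so the procedure terminates.

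(a) No cut of Step~1 passes through a block, so none of them crosses a heavy fragment. The cuts of Steps~2 and~3 are parallel to the $y$-axis. If such a cut crosses a $y$-long fragment, it is perpendicular to the width axis. A tip cut of $W'$ crosses no heavy shelf that hangs from $W'$, so it can cross only heavy shelves that hang from $W$. In Step~3 there are none, and the cut through $o$ is made only if it crosses no heavy shelf.

(b) Apart from free cuts, Step~1 makes at most four cuts, Step~2 makes at most one, and Step~3 makes at most one cut through $o$. Each tip cut of Step~3 moves the wall $W$ towards $o$, from one of four sides. We claim that a rectangle $R$ is crossed by at most one such cut from each side. Suppose that $R$ is crossed from the same side in two rounds. In the later round, $R$ meets the current cell and continues beyond the plane of the earlier cut. Hence $R$ reaches the wall $W$ of the later round. This is impossible, because $W$ is solid in every round after the first.

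(c) A resulting cell does not contain $o$, so one of its sides misses the corresponding coordinate of $o$. If that side of $\Delta$ has length $s\ge2$, the new side has length at most $\lceil s/2\rceil\le 2s/3$.
\end{proof}

By (c) there are $O(\log n)$ generations. The cells of one generation are disjoint, and any two main cells are disjoint or nested.

\section{Size of the Partition}
\label{sec:size}

We first count the light fragments in all main cells. Then we charge the crossings of heavy fragments to the crossings of light ones.

\myparagraph{Light Fragments.}
Short and near fragments can be counted one generation at a time.

\begin{lemma}
\label{lem:near}
The main cells have $O(n\log^2n)$ short and near fragments in total.
\end{lemma}
\begin{proof}
One generation has at most $4n$ short fragments, since every vertex lies in at most one of its cells. Now fix an edge $e$, say parallel to the $x$-axis. Consider the cells of one generation that meet $e$ and in which the rectangle of $e$ has a near fragment. Their $x$-sides are disjoint. For each such side $X$, the $x$-coordinate $r$ of an endpoint of $e$ lies in $X^*\setminus X$. Let $p<q$ be the distances from $r$ to the two ends of $X$. Then $q\le|X^*|<4(q-p)$, so $p<3q/4$. These distances are integers between $0$ and $2n$, so each endpoint of $e$ accounts for $O(\log n)$ cells. Thus a generation has $O(n\log n)$ near fragments.
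\end{proof}

For far fragments we consider all generations together. This is where fatness is needed.

\begin{lemma}
\label{lem:far}
Every rectangle has a light far fragment in $O(\log^2n)$ main cells.
\end{lemma}
\begin{proof}
Fix a rectangle $E$ and one of its edges $e$, say parallel to the $x$-axis. Let $\Delta=X\times Y\times Z$ be a main cell that meets $e$ and in which $E$ has a light far fragment. The axis chosen for $\Delta$ is $x$, although $\Delta$ has an $x$-far fragment. Therefore $\Delta$ has far fragments for all three axes, and its leader $P$ has width axis $x$. The width axis of $E$ is not $x$, so $P\ne E$ and $P$ is larger than $E$. By (P2), $I_x(P)$ continues beyond the left end or the right end of $I_x(E)$. We give $\Delta$ a \emph{label} that records
\begin{itemize}
\item the hulls $Y^*$ and $Z^*$,
\item whether the fragment of $P$ is $y$-far or $z$-far, and
\item an end of $I_x(E)$ beyond which $I_x(P)$ continues.
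\end{itemize}
The two hulls contain the $y$- and $z$-coordinates of $e$, so there are $O(\log^2n)$ possible labels. We show that no label is used twice.

Suppose that $\Delta$ and another cell $\Delta'=X'\times Y'\times Z'$, with leader $P'$, have the same label. By symmetry we may assume that both leaders are $y$-far and continue beyond the left end of $I_x(E)$. Both are then perpendicular to the $z$-axis. Note that $X,X'\subseteq I_x(E)$.

\emph{Case 1: $X$ and $X'$ are disjoint,} say with $X'$ on the left. The rectangle $P$ meets $\Delta$ and continues beyond the left end of $I_x(E)$, so $X'\subseteq I_x(P)$. Hence $P$ contains $X'\times Y^*\times\{z_0\}$ for some $z_0\in Z\subseteq Z^*$. Let $G$ be a rectangle with a $z$-far fragment in $\Delta'$. Since $(Z')^*=Z^*$, it contains a segment $\{x_0\}\times\{y_0\}\times Z^*$ with $x_0\in X'$ and $y_0\in Y'\subseteq Y^*$. So $P$ and $G$ intersect. They are distinct, because only $G$ extends along $z$. This contradicts (P1).

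\emph{Case 2: $X$ and $X'$ intersect.} The two cells share a point of $e$ and are therefore nested, say $\Delta'\subset\Delta$. Again let $G$ have a $z$-far fragment in $\Delta'$. The hulls of the $y$- and $z$-sides are the same in both cells. Hence $P'$ is already $y$-far in $\Delta$ and $G$ is already $z$-far in $\Delta$, and both are heavy there. Moreover, $P'$ continues beyond the left end of $X$, so its interval is part of the block of $\Delta$ that starts at this end. Step~1 separates the slab of this block from the rest of $\Delta$. Since $\Delta'$ meets $P'$, it lies in this slab. But then both $P'$ and $G$ meet the slab, which contradicts Lemma~\ref{lem:block}.
\end{proof}

\myparagraph{Heavy Fragments.}
We classify each crossing made by the splitting procedure according to the type of the fragment in the main cell that is being split. Let $A$, $B$, and $C$ be the total numbers of crossings of light fragments, heavy bridges, and heavy shelves, respectively.

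\begin{lemma}
\label{lem:bridge}
$B\le 10(n+A)$.
\end{lemma}
\begin{proof}
The fragments of one rectangle in all cells of the BSP form a tree, which branches exactly at the crossings. In this tree, mark every heavy bridge of a main cell that is crossed while that cell is split.

By Lemma~\ref{lem:split}(a), the first cut that crosses a marked bridge separates its two long edges. All fragments below this crossing are therefore shelves or free. The same is true of all fragments below a heavy shelf. It follows that no marked fragment is an ancestor of another, and that every branching above a marked fragment is counted in $A$.

In a binary tree, $k$ nodes none of which is an ancestor of another have at least $k-1$ branching proper ancestors. Summing over the rectangles, at most $n+A$ fragments are marked. Each of them contributes at most $10$ to $B$.
\end{proof}

\begin{lemma}
\label{lem:shelf}
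$C\le 2(A+B)$.
\end{lemma}
\begin{proof}
Call a cut \emph{special} if it crosses a heavy shelf. By Lemma~\ref{lem:split}(a), a special cut is made in Step~2, and the heavy shelves that it crosses hang from $W$. The rectangles of all these shelves are also crossed by the parent cut. If $W$ lies on the parent cut, this holds because they continue strictly beyond $W$. Otherwise the parent cut is perpendicular to the $y$-axis, and the rectangle of a $y$-far fragment continues strictly beyond both walls perpendicular to that axis.

Both parts created by a special cut contain a free fragment. The longest shelf is free in the part adjacent to $W'$, and every crossed heavy shelf is free in the part adjacent to $W$. Thus the cuts at both children of a special cut are free cuts. Consequently the parent cut of a special cut is not special, and all its crossings are counted in $A+B$. Every cut is the parent of at most two special cuts, and the bound follows.
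\end{proof}

\myparagraph{Conclusion.}
Lemmas~\ref{lem:split}(b), \ref{lem:near}, and~\ref{lem:far} give $A=O(n\log^2n)$. By Lemmas~\ref{lem:bridge} and~\ref{lem:shelf}, the same bound holds for $B$ and $C$. The cells with a side of length $1$ receive at most $n+A+B+C$ fragments in total, and finishing them increases this number by a constant factor. Together with Appendix~\ref{sec:rank}, this proves our first result.

\begin{theorem}
\label{thm:upper}
Every set of $n$ fat axis-parallel rectangles in $\mathbb{R}^3$ with pairwise disjoint relative interiors has a BSP of size $O(n\log^2n)$ in which all cuts are axis-parallel.
\end{theorem}

\myparagraph{Remark.}
For a non-constant aspect ratio $\alpha$, the proof gives size $O(\alpha n\log^2(\alpha n))$. The partition of~\cite{Toth08} also has polylogarithmic height. We make no such claim for ours.

\section{A Lower Bound for Squares}
\label{sec:lower}

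In this section the cuts can be arbitrary planes. We describe a small configuration that forces an edge to be divided, and then place many copies of it on few squares.

\myparagraph{Junctions.}
A \emph{junction} consists of a closed axis-parallel box $Q$ of positive volume and three segments, called \emph{arms}, one parallel to each axis. Every arm is part of an edge of an input rectangle. It meets $Q$ and continues beyond $Q$ in both directions by three times the length of the parallel side of $Q$. Stretching a coordinate axis maps junctions to junctions.

\begin{lemma}
\label{lem:junction}
Suppose that a set of rectangles has $J$ junctions. Suppose also that the arms on each rectangle lie on a single edge and are pairwise disjoint. Then every BSP for the set has size at least $J$.
\end{lemma}
\begin{proof}
Call an arm \emph{broken} if it is not contained in the closure of a single stored fragment of its rectangle. We claim that every junction has a broken arm.

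Otherwise choose such a fragment for each of the three arms. Let $h$ be the cut at the lowest common ancestor of the nodes that store them. No arm has points strictly on both sides of $h$. Furthermore, either one arm lies in $h$, or two arms lie in opposite closed halfspaces of $h$. All arms meet the convex set $Q$, so $h$ contains a point $p\in Q$.

Scale and translate the axes so that $Q=[0,1]^3$. Write $h$ as the zero set of $f(q)=a\cdot(q-p)$, and assume without loss of generality that $a_x>0$ and $a_x\ge|a_y|,|a_z|$. The endpoints of the arm parallel to the $x$-axis have $x$-coordinates $4$ and $-3$, and their other coordinates are in $[0,1]$. At the first endpoint $f\ge3a_x-|a_y|-|a_z|>0$, and similarly $f<0$ at the second. This contradiction proves the claim.

Now let a rectangle have $k$ stored fragments. Their closures are convex and cover the rectangle. Hence at most $k-1$ points divide an edge into pieces that each lie in one closure. Every broken arm on this edge contains one of these points, so the rectangle has fewer than $k$ broken arms. Summing over the rectangles proves the lemma.
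\end{proof}

\myparagraph{Coordinates.}
Let $L\ge2$, $b=L^2$, and $\beta=100b$. For a string $u\in\{0,\ldots,b-1\}^L$ and a position $1\le i\le L$, let
\[
c(u)=\sum_{k=1}^{L}u_k\beta^k,\qquad
\delta_i=\beta^i/10,\qquad
T_i(u)=[\,c(u)-3\delta_i,\ c(u)+4\delta_i\,].
\]
As the digit $u_i$ varies, we obtain $b$ intervals $T_i(u)$. They have length $7\delta_i$ and are shifted by multiples of $10\delta_i$, so they are disjoint. Let $H_i(u)$ be the smallest interval that contains all $b$ of them. It does not depend on $u_i$.

\begin{lemma}
\label{lem:digits}
For all strings $u,u'$ and every position $i'$, the number $c(u')+\delta_{i'}$ is different from $c(u)$ and lies outside $H_i(u)$ for all $i<i'$.
\end{lemma}
\begin{proof}
Let $M=\beta^{i'}$. The digits in positions below $i'$ contribute at most $b\beta^{i'-1}=M/100$ to $c(\cdot)$, and the other digits contribute a multiple of $M$. Modulo $M$, the number $c(u')+\delta_{i'}$ thus lies in $[0.1M,0.11M]$, while $c(u)$ lies in $[0,0.01M]$. For $i<i'$ we have $4\delta_i\le0.01M$, so $H_i(u)$ lies in $[-0.01M,0.02M]$ modulo $M$.
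\end{proof}

\myparagraph{Construction.}
For $1\le j,\ell\le L$, let $t(j,\ell)=10(\ell-Lj)$. These are distinct multiples of $10$ between $10-10L^2$ and $0$. For all strings $u,v$ and all $j,\ell$ we take the following objects:
\[
\begin{array}{lccccc}
\text{the \emph{wire}}  & \{c(u)\}          &\times& [-10L^2,10]          &\times& \{c(v)\},\\[2pt]
\text{the \emph{plate}} & H_j(u)            &\times& (-\infty,t(j,\ell)]  &\times& \{c(v)+\delta_\ell\},\\[2pt]
\text{the \emph{post}}  & \{c(u)+\delta_j\} &\times& [t(j,\ell)+1,\infty) &\times& H_\ell(v).
\end{array}
\]
There are $N=b^{2L}$ wires. A plate does not depend on $u_j$, and a post does not depend on $v_\ell$. Hence there are $L^2N/b=N$ plates and $N$ posts.

The wires are pairwise disjoint. By Lemma~\ref{lem:digits}, they differ from the plates in the $z$-coordinate and from the posts in the $x$-coordinate. Suppose that a plate with indices $(j,\ell)$ meets a post with indices $(j',\ell')$. Lemma~\ref{lem:digits} gives $j'\le j$ from the $x$-coordinates and $\ell\le\ell'$ from the $z$-coordinates. But then $t(j',\ell')\ge t(j,\ell)$, so their $y$-projections are disjoint. Hence no plate meets a post.

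Move the plates in the negative $z$-direction and the posts in the negative $x$-direction by sufficiently small, distinct amounts. Now all $3N$ objects are pairwise disjoint.

For every $(u,v,j,\ell)$ there is a junction with the box
\[
Q=[c(u),c(u)+\delta_j]\times[t(j,\ell),t(j,\ell)+1]\times[c(v),c(v)+\delta_\ell].
\]
Its arms are the part of the bounded edge of the plate over $T_j(u)$, the part of the wire over $[t(j,\ell)-3,t(j,\ell)+4]$, and the part of the bounded edge of the post over $T_\ell(v)$. This gives $NL^2$ junctions. Every wire carries $L^2$ disjoint arms, and every plate and every post carries $b$ disjoint arms.

\myparagraph{Turning the Objects into Squares.}
We use the stretching argument of~\cite{CNS19}. Widen every wire in the positive $x$-direction to a rectangle of width $\eta$, where $\eta>0$ is so small that the objects stay disjoint. Then stretch the $x$-axis by the factor $(10L^2+10)/\eta$, which makes these rectangles squares. Finally, truncate every plate and every post to a square that keeps its bounded edge. The $3N$ squares are pairwise disjoint, and all junctions survive.

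\myparagraph{Conclusion.}
Given a large $n$, take the largest $L$ with $3N=3L^{4L}\le n$. Then $L=\Theta(\log n/\log\log n)$. Place $\lfloor n/(3N)\rfloor$ copies of the construction far apart, and add isolated squares until there are $n$ in total. This set has at least $nL^2/6$ junctions, and Lemma~\ref{lem:junction} yields our second result.

\begin{theorem}
\label{thm:lower}
For every sufficiently large $n$ there are $n$ pairwise disjoint axis-parallel squares in $\mathbb{R}^3$ for which every BSP, with cuts of arbitrary orientations, has size $\Omega(n(\log n/\log\log n)^2)$.
\end{theorem}

\myparagraph{Remark.}
Theorems~\ref{thm:upper} and~\ref{thm:lower} show that slanted cuts improve the worst-case size for fat rectangles by at most a factor of $O((\log\log n)^2)$. We do not know the exact power of $\log\log n$ in the worst-case size.

\appendix

\section{Reduction to Rank Space}
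\label{sec:rank}

Here we justify the two assumptions of Section~\ref{sec:fragments}.

\begin{lemma}
Let $S$ be a set of $n$ axis-parallel rectangles with disjoint relative interiors and aspect ratios at most $\alpha$. There is a set $S'$ of at most $\lceil\alpha\rceil n$ rectangles that satisfies (P1) and (P2), with $|S'|$ in place of $n$, such that every axis-parallel BSP for $S'$ yields an axis-parallel BSP for $S$ of at most the same size.
\end{lemma}
\begin{proof}
Write each rectangle as a union of at most $\lceil\alpha\rceil$ squares, which may overlap. Number the squares by nondecreasing side length; this is the order in (P2). On each axis, a square contributes either a lower and an upper end or the coordinate of its plane. Sort these values. Among equal values put the upper ends first, then the plane coordinates, and then the lower ends, and break the remaining ties by the numbers of the squares. Replacing every value by its rank gives $S'$.

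Two squares from the same rectangle now lie in different parallel planes. For two squares from different rectangles, there is an axis on which the projections of their relative interiors are disjoint. By the tie-breaking rule, their closed projections onto this axis are disjoint in rank space. This proves (P1).

Suppose that $P$ is larger than $E$, both extend along $d$, and $I_d(P)\subseteq I_d(E)$ in rank space. The original projections satisfy the same inclusion, and that of $P$ is at least as long, so they are equal. Then the ties between the lower ends and between the upper ends were broken in the same way, and the two intervals are not nested in rank space. This contradiction proves (P2).

On each axis, take a continuous nondecreasing map of $\mathbb{R}$ onto itself that sends every rank to its original value. The product $\varphi$ of the three maps sends each member of $S'$ onto its square. Take a BSP for $S'$, enlarge its root cell to $\mathbb{R}^3$, and apply $\varphi$ to all cuts and cells. Discard the cells that become flat, together with the cuts that split them off.

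The preimage of an interior point of $\varphi(\Delta)$ lies in $\Delta$. Hence no square meets a new leaf cell, and every crossing in the new BSP comes from a crossing in the old one. Finally, every stored fragment of a rectangle in $S$ contains a fragment of one of its squares that is stored at the same node. So the size does not increase.
\end{proof}

\end{document}
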